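\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bn}{{\bf n}}
\newcommand{\be}{{\bf e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\br}[1]{\langle #1\rangle}
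\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title[Exponential alignment by anticipation]{Exponential alignment by anticipation\\ and the threshold for uniform flocking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider agents attracted to each other's anticipated positions $\bx+\tau\bv$, and the companion system which couples attraction with matrix-valued Cucker--Smale alignment. Let the attraction $U'(r)/r$ and the communication kernel have tails of orders $\beta\in[0,1]$ and $\gamma$. Shu and Tadmor proved sub-exponential decay of the energy in restricted ranges of these orders. We prove that the phase-space diameter decays exponentially, uniformly in the number of agents and with no convexity assumption. For the anticipation dynamics this holds for every $\beta\le1$, and we identify the optimal exponent. For the companion system it holds whenever $\beta+\gamma\le2$. This threshold is sharp in dimensions $d\ge2$: beyond it, bounded initial data can retain half of their energy for arbitrarily long times. The decay estimates extend to the hydrodynamic description.
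\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

Let $N$ agents in $\R^d$ interact through a radial potential $U(\bz)=U(|\bz|)$, evaluated at the positions they would reach after a further time $\tau>0$:
\begin{equation}\tag{AT}\label{AT}
\dot\bx_i=\bv_i,\qquad \dot\bv_i=-\frac1N\sum_{j}\nabla U(\bx_i^\tau-\bx_j^\tau),\qquad \bx_i^\tau:=\bx_i+\tau\bv_i .
\end{equation}
This model appears in \cite{GTLW}. Shu and Tadmor \cite{ST21} analyzed its large-time behavior, together with that of
\begin{equation}\tag{$\Phi$U}\label{PU}
\dot\bx_i=\bv_i,\qquad \dot\bv_i=\frac\tau N\sum_j\Phi_{ij}(\bv_j-\bv_i)-\frac1N\sum_j\nabla U(\bx_i-\bx_j),
\end{equation}
where the effect of anticipation is represented by Cucker--Smale alignment \cite{CS} with matrix weights.

We write $\bz_{ij}=\bz_i-\bz_j$ and $\br{\bz}=(1+|\bz|^2)^{1/2}$. Averages over one or two indices are denoted by $\Av_i$ and $\Av_{ij}$, and $\|\bz\|^2=\Av_i|\bz_i|^2$. Both systems conserve the mean velocity $\overline\bv$. They dissipate, respectively, the fluctuations of the anticipated and the instantaneous energy,
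\[
\delta\cE=\tfrac12\|\bv-\overline\bv\|^2+\tfrac12\Av_{ij}U(\bx^\tau_{ij}),\qquad
\delta E=\tfrac12\|\bv-\overline\bv\|^2+\tfrac12\Av_{ij}U(\bx_{ij}).
\]
Indeed, symmetrization in $i$ and $j$ gives
\begin{equation}\label{eq:diss}
\ddt\delta\cE=-\tau\|\dot\bv\|^2\ \text{ for \eqref{AT}},\qquad
\ddt\delta E=-\frac\tau2\Av_{ij}\Phi_{ij}\bv_{ij}\cdot\bv_{ij}\ \text{ for \eqref{PU}}.
\end{equation}

\subsection{Pairwise interactions}
We use the classes of interactions introduced in \cite{ST21}.

\begin{assumption}[{\bf Attractive potentials of order $\beta$}]\label{ass:U}
$U\in C^2([0,\infty))$, $U(0)=U'(0)=0$, and for some $0<a\le A$,
\[
|U''(r)|\le A,\qquad \frac{U'(r)}r\ge a\br r^{-\beta}.
\]
\end{assumption}

\begin{assumption}[{\bf Positive kernels of order $\gamma$}]\label{ass:Phi}
The matrices $\Phi_{ij}=\Phi_{ji}$ are symmetric and measurable in time, and for some $0<\phi_-<\phi_+$,
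\begin{equation}\label{eq:Phi}
\phi_{ij}\,\Id\le\Phi_{ij}\le\phi_+\Id,\qquad \phi_{ij}:=\phi_-\big(\br{\bx_{ij}}+\br{\bv_{ij}}\big)^{-\gamma}.
\end{equation}
\end{assumption}

Our estimates concern the phase-space diameter
\[
\cD(t):=\max_{i,j}\big(|\bx_{ij}(t)|+|\bv_{ij}(t)|\big),
\]
which controls both energies: $\delta E+\delta\cE\le C\cD^2$. For a fixed $N$, the energy bounds the diameter, and exponential decay follows by standard arguments with constants depending on $N$. The issue, here as in \cite{ST21}, is to find bounds \emph{independent of $N$}, since only those survive in the large crowd limit. There is no maximum principle, and a small group of agents may draw energy from the others and travel far.

\subsection{Anticipation dynamics with positive communication kernels}
For convex potentials, $a\br r^{-\beta}\le U''\le A$, and $\gamma<1$, it was shown in \cite[Theorem 1.1]{ST21} that
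\[
\delta E(t)\le Ce^{-t^{1-\eta}},\qquad \eta=\frac{2\max\{\beta,\gamma\}}{4-3\beta},\qquad\text{provided }\eta<1 .
\]
Under an additional upper bound on $U'$, \cite[Remark 1.1]{ST21} extends the range to $\beta,\gamma<1$, still with a sub-exponential rate.

Exponential decay is known for scalar kernels $\phi(|\bx_{ij}|)$ and potentials of quadratic growth, that is, for $\beta=0$. Quadratic potentials with $\int^\infty r\phi(r)\rd r=\infty$ were treated in \cite{ST20}, and uniformly convex ones by Carrillo, Choi, Koo and Tse \cite{CCKT}. Ha and Wang \cite{HW} allow non-convex potentials comparable to $r^2$, with $\gamma\le2$, and obtain mean-square decay even for non-compactly supported data. For $\beta>0$ we know of no improvement on \cite{ST21}.

\begin{theorem}[{\bf Exponential alignment and concentration for \eqref{PU}}]\label{thm:PU}
Let Assumptions \ref{ass:U} and \ref{ass:Phi} hold with
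\[
0\le\beta\le1,\qquad 0\le\gamma\le2-\beta .
\]
There is a rate $\mu=\mu(a,A,\tau,\phi_\pm)>0$ such that every solution of \eqref{PU} with $\cD(0)\le D_0$ satisfies
\begin{equation}\label{eq:main}
\cD(t)\le C\,\cD(0)\,e^{-\mu t},\qquad t\ge0 .
\end{equation}
The constant $C$ depends on $D_0$, on $\tau$ and on the constants in the assumptions, but not on $N$ or $d$.
\end{theorem}

The proof has two parts.\newline
{\bf (i)} The diameter stays bounded. In place of a growth estimate in time, we show in sections \ref{sec:bounds} and \ref{sec:PU} that the crowd must dissipate a fixed amount of energy each time its most energetic agent crosses a level in a suitable sequence. Hence only finitely many levels are crossed. Trading particle energy against total energy is the idea of \cite{ST20}, in the spirit of \cite{HL}. For non-quadratic potentials there is also an exchange of potential energy between agents, and controlling it is the main new point.\newline
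{\bf (ii)} Once the diameter is bounded, a hypocoercivity argument like those in \cite{ST20,ST21} gives exponential decay, first on average and then for each agent.

The condition $\beta+\gamma\le2$ cannot be relaxed. Beyond it there is no uniform rate of decay whatsoever, even for convex potentials.

\begin{theorem}[{\bf Sharpness of the threshold}]\label{thm:sharp}
Let $d\ge2$, $0\le\beta\le1$ and $\gamma>2-\beta$, and fix $\tau>0$ and $0<\phi_-<\phi_+$. There exist constants $a,D_0>0$ and a smooth potential with $a\br r^{-\beta}\le U''\le1$, with the following property. For every $T>0$ there are a number $N$, a smooth symmetric kernel $\Phi_{ij}=\Phi\big((\bx_i,\bv_i),(\bx_j,\bv_j)\big)$ obeying \eqref{eq:Phi} at all states, and a solution of \eqref{PU} such that
\[
\cD(0)\le D_0,\qquad \delta E(T)\ge\tfrac12\,\delta E(0)\ge\tfrac14,\qquad \sup_{t\ge0}\cD(t)\ge T .
\]
\end{theorem}

In the example, built in section \ref{sec:sharp}, the energy is handed on almost without loss to smaller and smaller groups on wider and wider orbits. In \cite{HW}, slow decay is caused by high-energy particles present from the start; here the initial data are uniformly bounded. The kernel depends on $T$, and it is neither scalar nor translation invariant. Thus the sharpness refers to the class \eqref{eq:Phi}, and not to the smaller class of kernels $\phi(|\bx_{ij}|)\Id$.

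\subsection{Anticipation dynamics with purely attractive potentials}
For \eqref{AT}, the results of \cite{ST21} give sub-exponential decay for attractive potentials with $\beta<\frac13$ (Theorem 1.2 there) and for convex ones with $\beta<\frac45$ (Corollary 1.1). We obtain the whole range $\beta\le1$, and somewhat more. Put $\kappa:=U''(0)\ge a$ and
\[
\mu_*:=\begin{cases}\frac12\tau\kappa,&\tau^2\kappa\le4,\\[2pt]
\frac12\big(\tau\kappa-\sqrt{\tau^2\kappa^2-4\kappa}\big),&\tau^2\kappa>4.\end{cases}
\]

\begin{theorem}[{\bf Anticipation dynamics \eqref{AT} --- the optimal exponent}]\label{thm:AT}
Let Assumption \ref{ass:U} hold. Suppose that either
\[
\textup{(a)}\ \ 0\le\beta\le1,\qquad\text{or}\qquad \textup{(b)}\ \ 1<\beta\le\tfrac65\ \text{ and }\ U'\le A .
\]
Then for every $\mu<\mu_*$, all solutions of \eqref{AT} with $\cD(0)\le D_0$ satisfy \eqref{eq:main}, with $C=C(U,\tau,\mu,D_0)$ independent of $N$ and $d$. This is false for every $\mu>\mu_*$.
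\end{theorem}

The theorem covers $U=\br r^p-1$ for all $\frac45\le p\le2$. It also shows that convex potentials need no tail condition. If $U'$ is non-decreasing and $\kappa>0$, then $U'(r)\ge a\min\{r,1\}$ for some $a>0$, so $U$ is attractive of order $1$.

\begin{corollary}[{\bf Convex potentials}]
The conclusions of Theorem \ref{thm:AT} hold for every $C^2$ potential with $U(0)=U'(0)=0$, $0\le U''\le A$ and $U''(0)>0$. For such potentials, Theorem \ref{thm:PU} applies with any $\gamma\le1$.
\end{corollary}

The proof of Theorem \ref{thm:AT}, in section \ref{sec:AT}, requires a lower bound on the enstrophy $\|\dot\bv\|^2$. The lemma of means \cite[Lemma 1.1]{ST21} supplies one which deteriorates with the smallest weight, and hence with the diameter. For symmetric weights we prove in section \ref{sec:means} a nonlinear variant with no such loss.

\begin{lemma}[{\bf A lemma of means for decaying weights}]\label{lem:means}
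Let $\bz_i\in\R^d$ and $c_{ij}=c_{ji}\ge\lambda\br{\bz_{ij}}^{-1}$ with $\lambda>0$. Then
\[
\Av_{ij}\frac{|\bz_{ij}|^2}{\br{\bz_{ij}}^2}\le\frac{16}{\lambda^2}\Av_i\big|\Av_jc_{ij}\bz_{ij}\big|^2 .
\]
\end{lemma}

\begin{remark}
Potentials of order $\beta\le2$ are unbounded, so for each fixed $N$ the diameter stays bounded and the decay follows from steps 2 and 3 of section \ref{sec:AT}. We do not know whether the decay of \eqref{AT} is uniform in $N$ for $1<\beta\le2$, apart from case \textup{(b)}.
\end{remark}

\subsection{Anticipation hydrodynamics}
In the mono-kinetic description, a crowd of unit mass obeys
\begin{equation}\label{eq:hydro}
\left\{\begin{aligned}
&\rho_t+\nabla\cdot(\rho\bu)=0,\\
&\bu_t+\bu\cdot\nabla\bu=-\int\nabla U(\bx^\tau-\by^\tau)\rho(t,\by)\rd\by,\qquad \bx^\tau=\bx+\tau\bu(t,\bx).
\end{aligned}\right.
\end{equation}
By a smooth solution we mean a $C^1$ solution with $\nabla\bu$ bounded on bounded time intervals. The next result improves \cite[Theorem 1.4]{ST21}, which gives sub-exponential mean-square decay for $\beta<\frac13$.

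\begin{theorem}[{\bf Smooth solutions flock exponentially}]\label{thm:hydro}
Let $U$ be as in Theorem \ref{thm:AT}, and let $(\rho,\bu)$ be a global smooth solution of \eqref{eq:hydro} with compactly supported $\rho_0$. Then for every $\mu<\mu_*$,
\[
\max_{\bx,\by\in\operatorname{supp}\rho(t,\cdot)}\big(|\bx-\by|+|\bu(t,\bx)-\bu(t,\by)|\big)\le Ce^{-\mu t}.
\]
\end{theorem}

\section{A priori $L^\infty$ bounds}\label{sec:bounds}

This section applies to both systems and to any $0\le\beta<2$. We let $\by_i=\bx_i$ for \eqref{PU} and $\by_i=\bx_i^\tau$ for \eqref{AT}, and write $E$ for the corresponding energy, $\delta E$ or $\delta\cE$. It is non-increasing by \eqref{eq:diss}. Since $\Phi_{ij}$ enters only as a function of time obeying \eqref{eq:Phi}, we may pass to the frame in which
\[
\Av_i\by_i=\Av_i\bv_i=0 .
\]
In this frame $\cD$ is comparable to $\max_i(|\by_i|+|\bv_i|)$. Constants denoted by $C$ or implied by $\lesssim$ may depend on $a,A,\beta,\gamma,\tau,\phi_\pm$ and $D_0$. They never depend on $N$, $d$, $t$, or the radius $R$ below.

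The Hessian $D^2U$ has eigenvalues $U''(r)$ and $U'(r)/r$, so $|D^2U|\le A$. Integrating the bounds $ar\br r^{-\beta}\le U'\le Ar$ and $(U'^2)'\le2AU'$, we obtain
\begin{equation}\label{eq:U}
\frac a2r^2\br r^{-\beta}\le U(r)\le\frac A2r^2,\qquad U'(r)^2\le2AU(r).
\end{equation}
In particular, $U(r)\ge\frac a4r^{2-\beta}$ for $r\ge1$.

Within these bounds, $U(2r)$ may be much larger than $U(r)$. We avoid such scales by a familiar pigeonhole device. Call $R$ a \emph{doubling radius} if
\[
R\ge1,\qquad U(R)\ge1,\qquad U(2R)\le8U(R).
\]

\begin{lemma}[{\bf Doubling radii}]\label{lem:doubling}
If $r\ge1$ and $U(r)\ge1$, then $[r,\frac{2A}ar^3]$ contains a doubling radius.
\end{lemma}

\begin{proof}
If none of $r,2r,\dots,2^{n-1}r$ is a doubling radius, then $8^nU(r)\le U(2^nr)\le\frac A24^nr^2$. Hence $2^n\le\frac{2A}ar^\beta\le\frac{2A}ar^2$, and this bounds the first $n$ for which $2^nr$ is a doubling radius.
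\end{proof}

As in \cite{ST21}, we follow the particle energies
\[
e_i:=\tfrac12|\bv_i|^2+\Av_jU(\by_{ij}),\qquad e_\infty:=\max_ie_i .
\]
Initially, $E(0)\le e_\infty(0)\le H_0:=\frac12\big(1+A(1+\tau)^2\big)D_0^2$.

\begin{lemma}[{\bf The crowd below a doubling level}]\label{lem:geom}
Let $R$ be a doubling radius and $H=U(R)$, so that $R^{2-\beta}\lesssim H\lesssim R^2$. At any time when $e_\infty\le H/3$,
\[
|\by_{ij}|\le2R,\qquad|\bv_i|\le\sqrt H,\qquad|\nabla U(\by_{ij})|\le4\sqrt{AH},\qquad|\Av_i\by_i\cdot\bv_i|\lesssim R^{\beta/2}.
\]
\end{lemma}

\begin{proof}
Since $U$ is increasing and $\Av_kU(\by_{ik})\le U(R)/3$, at least two thirds of the agents lie within distance $R$ of $\by_i$. The same is true of $\by_j$. Some agent is therefore within distance $R$ of both, and $|\by_{ij}|\le2R$. The second bound is immediate. The third follows from $U'(r)^2\le2AU(2R)\le16AH$ for $r\le2R$. Finally, $\|\bv\|^2\le2H_0$, and by \eqref{eq:U},
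\[
\|\by\|^2=\tfrac12\Av_{ij}|\by_{ij}|^2\le a^{-1}\br{2R}^\beta\Av_{ij}U(\by_{ij})\le2a^{-1}\br{2R}^\beta H_0 .\qedhere
\]
\end{proof}

\begin{lemma}[{\bf Uniform bound on the diameter}]\label{lem:barrier}
Suppose there is a constant $K>0$ with the following property. Whenever $R$ is a doubling radius, $H=U(R)$, and $e_\infty\le H/3$ on an interval $[s,t]$, one has
\begin{equation}\label{eq:cost}
e_i(t)-e_i(s)\le KH\big(E(s)-E(t)\big)+K\sqrt H\qquad\text{for all }i.
\end{equation}
Then $\sup_t\cD(t)$ is bounded in terms of $K,D_0,a,A,\beta$ and $\tau$.
\end{lemma}

\begin{proof}
Choose doubling radii $R_1<R_2<\cdots$ whose levels $H_k=U(R_k)$ satisfy
\[
H_1\ge\max\{12H_0,144K^2\},\qquad H_{k+1}\ge4H_k .
\]
By Lemma \ref{lem:doubling} and \eqref{eq:U}, this can be done with each $R_k$ bounded in terms of $k$ and the listed parameters. Let $t_0=0$, and let $t_k$ be the first time at which the continuous function $e_\infty$ equals $H_k/3$.

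Suppose $t_k<\infty$. Then \eqref{eq:cost} applies on $[t_{k-1},t_k]$. Both $e_\infty(t_{k-1})$ and $K\sqrt{H_k}$ are at most $H_k/12$, so
\[
\frac{H_k}3\le\frac{H_k}6+KH_k\big(E(t_{k-1})-E(t_k)\big).
\]
Thus each crossing dissipates at least $1/(6K)$. Since $0\le E\le H_0$, we have $t_k=\infty$ for the first $k>6KH_0$. Lemma \ref{lem:geom} with $R=R_k$ then bounds the diameter for all time.
\end{proof}

\section{Anticipation with attractive potentials and positive kernels}\label{sec:PU}

\begin{proof}[Proof of Theorem \ref{thm:PU}]
Set $c_{ij}=U'(|\bx_{ij}|)/|\bx_{ij}|$, with the value $U''(0)$ if $\bx_{ij}=0$, and
\[
S=\Av_{ij}\Phi_{ij}\bv_{ij}\cdot\bv_{ij},\qquad Q=\tfrac12\Av_{ij}c_{ij}|\bx_{ij}|^2,\qquad I=\Av_i\bx_i\cdot\bv_i .
\]
Then $\dot E=-\frac\tau2S$, and symmetrization gives
\[
\dot I=\|\bv\|^2-Q-\frac\tau2\Av_{ij}\Phi_{ij}\bv_{ij}\cdot\bx_{ij}.
\]
Suppose that $c_{ij}\ge c_0$ and $\phi_{ij}\ge\phi_0$ at a given time. By Cauchy--Schwarz, the last term is at most $\frac\tau2(2\phi_+SQ/c_0)^{1/2}$ in absolute value. Therefore
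\begin{equation}\label{eq:virial}
\|\bv\|^2\le\frac S{2\phi_0},\qquad \dot I\le-\frac Q2+\Big(\frac1{2\phi_0}+\frac{\tau^2\phi_+}{4c_0}\Big)S .
\end{equation}

\smallskip\noindent{\bf Step 1. The diameter is bounded.}
We verify \eqref{eq:cost}. Let $R$ be a doubling radius, $H=U(R)$, and $e_\infty\le H/3$ on $[s,t]$. By Lemma \ref{lem:geom}, $|\bx_{ij}|+|\bv_{ij}|\lesssim R$. Both $\beta$ and $\gamma$ are at most $2-\beta$, so we may take
\[
c_0^{-1}\lesssim R^\beta\lesssim H,\qquad\phi_0^{-1}\lesssim R^\gamma\lesssim H .
\]
Then \eqref{eq:virial} reads
\begin{equation}\label{eq:virialH}
\|\bv\|^2\lesssim HS,\qquad Q\le-2\dot I+CHS .
\end{equation}

The particle energy evolves by
\[
\dot e_i=\tau\Av_j\Phi_{ij}(\bv_j-\bv_i)\cdot\bv_i-\Av_j\nabla U(\bx_{ij})\cdot\bv_j .
\]
Completing the square shows that $\Phi_{ij}(\bv_j-\bv_i)\cdot\bv_i\le\frac14\phi_+|\bv_j|^2$, so the first term is at most $CHS$. The second term is the exchange of potential energy. Since the velocities have zero mean, it can be written in terms of pairs, and Lemma \ref{lem:geom} gives
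\begin{equation}\label{eq:exchange}
\begin{aligned}
\big|\Av_j\nabla U(\bx_{ij})\cdot\bv_j\big|&=\tfrac12\Big|\Av_{jk}\big(\nabla U(\bx_{ij})-\nabla U(\bx_{ik})\big)\cdot\bv_{jk}\Big|\\
&\lesssim\Av_{jk}\min\{|\bx_{jk}|,\sqrt H\}\,|\bv_{jk}| .
\end{aligned}
\end{equation}
We claim that for each pair, with $r=|\bx_{jk}|$ and $w=|\bv_{jk}|$,
\begin{equation}\label{eq:pair}
\min\{r,\sqrt H\}\,w\lesssim H\phi_{jk}w^2+rU'(r).
\end{equation}
If $w\ge r$, the left side is at most $w^2$, and $H\phi_{jk}\ge H\phi_0\gtrsim1$. If $w<r$, then $\phi_{jk}\gtrsim\br r^{-\gamma}$. Using $\beta+\gamma\le2$ and $H\ge1$, we find
\[
H\phi_{jk}\cdot rU'(r)\gtrsim H\frac{r^2}{\br r^{\beta+\gamma}}\ge H\frac{r^2}{\br r^2}\ge\frac12\min\{r^2,H\},
\]
and \eqref{eq:pair} follows from the inequality of arithmetic and geometric means.

Averaging \eqref{eq:pair} bounds \eqref{eq:exchange} by $C(HS+Q)$. With \eqref{eq:virialH}, we arrive at
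\[
\dot e_i\le-C_1H\dot E-C_2\dot I
\]
for two positive constants $C_1,C_2$. By Lemma \ref{lem:geom}, $|I|\lesssim R^{\beta/2}\lesssim\sqrt H$. Integration over $[s,t]$ yields \eqref{eq:cost}, and Lemma \ref{lem:barrier} bounds $\cD$ uniformly.

\smallskip\noindent{\bf Step 2. A bounded diameter decays.}
We show that if $\cD\le D_1$ on $[t_0,\infty)$, then
\begin{equation}\label{eq:cond}
\cD(t)\le C\,\cD(t_0)\,e^{-\mu_1(t-t_0)},\qquad t\ge t_0 .
\end{equation}
In this step all constants, including $\mu_1>0$, depend only on $D_1,a,A,\tau$ and $\phi_\pm$.

Now $c_0$ and $\phi_0$ may be taken to be positive constants. Both $E$ and $Q+\|\bv\|^2$ are comparable to $\|\bx\|^2+\|\bv\|^2$, and so is $E+\epsilon I$ for small $\epsilon>0$. For such $\epsilon$, \eqref{eq:virial} gives
\[
\ddt(E+\epsilon I)\le-\frac\tau4S-\frac\epsilon2Q\le-\nu(E+\epsilon I)
\]
with some $\nu>0$. Hence $\|\bx\|^2+\|\bv\|^2\le C\cD(t_0)^2e^{-\nu(t-t_0)}$.

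For a single agent, write
\[
\dot\bv_i=-\nabla U(\bx_i)-B_i\bv_i+\bg_i,\qquad B_i:=\tau\Av_j\Phi_{ij},\qquad|\bg_i|\le A\|\bx\|+\tau\phi_+\|\bv\| .
\]
Since $|\bx_i|\le D_1$, the function $L_i=\frac12|\bv_i|^2+U(\bx_i)+\epsilon\,\bx_i\cdot\bv_i$ is comparable to $|\bx_i|^2+|\bv_i|^2$ for small $\epsilon$. It satisfies
\[
\dot L_i\le-(\tau\phi_0-\epsilon)|\bv_i|^2-\epsilon c_0|\bx_i|^2+\epsilon\tau\phi_+|\bx_i||\bv_i|+|\bg_i|\,|\bv_i+\epsilon\bx_i| .
\]
After decreasing $\epsilon$ if necessary, the right side is at most $-\nu'L_i+C|\bg_i|^2$ with $\nu'>0$. Gr\"onwall's inequality gives \eqref{eq:cond}.

\smallskip\noindent{\bf Step 3. The rate does not depend on the data.}
By steps 1 and 2, $\cD(t)\le C\cD(0)$ for all $t$, and $\cD\le1$ after a time $T_0$ which is independent of $N$. Apply \eqref{eq:cond} once more, with $t_0=T_0$ and $D_1=1$.
\end{proof}

\section{Local and global means with decaying weights}\label{sec:means}

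\begin{proof}[Proof of Lemma \ref{lem:means}]
The function $\bz\mapsto\Av_i\br{\bz_i-\bz}$ is smooth and tends to infinity with $|\bz|$. The statement is translation invariant, so we may assume that this function is minimal at $\bz=0$. Then the vectors
\[
\psi_i:=\bz_i/p_i,\qquad p_i:=\br{\bz_i},
\]
have zero mean. Expanding $\bz_{ij}=p_i\psi_i-p_j\psi_j$, we find
\[
\bz_{ij}\cdot\psi_{ij}=\frac{p_i+p_j}2|\psi_{ij}|^2+\frac{p_i-p_j}2\big(|\psi_i|^2-|\psi_j|^2\big)\ge\frac{\br{\bz_{ij}}}2|\psi_{ij}|^2 .
\]
Here we used that $|\psi_i|^2=1-p_i^{-2}$ increases with $p_i$, and that $p_i+p_j\ge\br{\bz_{ij}}$. Put $\bff_i=\Av_jc_{ij}\bz_{ij}$. By the symmetry of the weights,
\[
\|\bff\|\,\|\psi\|\ge\Av_i\bff_i\cdot\psi_i=\tfrac12\Av_{ij}c_{ij}\bz_{ij}\cdot\psi_{ij}\ge\frac\lambda4\Av_{ij}|\psi_{ij}|^2=\frac\lambda2\|\psi\|^2 .
\]
Thus $\|\psi\|\le2\|\bff\|/\lambda$. The function $r/\br r$ is increasing and concave and vanishes at $0$, so it is subadditive and $|\bz_{ij}|/\br{\bz_{ij}}\le|\psi_i|+|\psi_j|$. The left side in the lemma is therefore at most $4\|\psi\|^2\le16\|\bff\|^2/\lambda^2$.
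\end{proof}

\section{Anticipation dynamics with attractive potentials}\label{sec:AT}

\begin{proof}[Proof of Theorem \ref{thm:AT}]
A potential of order $\beta\le1$ is also of order $1$, so in case (a) we may take $\beta=1$. In terms of $\by_i=\bx_i^\tau$, the system reads
\[
\dot\by_i=\bv_i+\tau\bF_i,\qquad\dot\bv_i=\bF_i,\qquad\bF_i:=-\Av_jc_{ij}\by_{ij},\qquad c_{ij}:=\frac{U'(|\by_{ij}|)}{|\by_{ij}|},
\]
and $\dot E=-\tau\|\bF\|^2$. Define
\[
J=\Av_i\Big(\by_i\cdot\bv_i-\frac\tau2|\bv_i|^2\Big),\qquad Q=-\Av_i\by_i\cdot\bF_i=\tfrac12\Av_{ij}c_{ij}|\by_{ij}|^2 .
\]
If $c_{ij}\ge c_0$, then $c_0\|\by\|^2\le Q\le\|\by\|\,\|\bF\|$. Together with a direct computation of $\dot J$, this gives
\begin{equation}\label{eq:J}
\dot J=\|\bv\|^2-Q,\qquad c_0\|\by\|^2\le Q\le c_0^{-1}\|\bF\|^2 .
\end{equation}

\smallskip\noindent{\bf Step 1. The diameter is bounded.}
Again let $R$ be a doubling radius, $H=U(R)$, and $e_\infty\le H/3$ on $[s,t]$. Put $G=\sqrt H$ in case (a) and $G=1$ in case (b). By Lemma \ref{lem:geom}, $|\by_{ij}|\le2R$, $|\nabla U(\by_{ij})|\lesssim G$ and $|J|\lesssim R^{\beta/2}$. From \eqref{eq:J},
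\begin{equation}\label{eq:vJ}
\|\bv\|^2\le\dot J+CR^\beta\|\bF\|^2 .
\end{equation}
Moreover, $c_{ij}\ge a\br{2R}^{1-\beta}\br{\by_{ij}}^{-1}$, so Lemma \ref{lem:means} gives
\begin{equation}\label{eq:meansAT}
\Av_{jk}\frac{|\by_{jk}|^2}{\br{\by_{jk}}^2}\lesssim R^{2\beta-2}\|\bF\|^2 .
\end{equation}
Since $\Av_j\dot\by_j=0$, the particle energy satisfies
\[
\dot e_i=-\tau|\bF_i|^2-\Av_j\nabla U(\by_{ij})\cdot\dot\by_j\le\Av_{jk}\big|\nabla U(\by_{ij})-\nabla U(\by_{ik})\big|\,|\dot\by_j| .
\]
The difference of the gradients is at most $C\min\{|\by_{jk}|,G\}\lesssim G|\by_{jk}|/\br{\by_{jk}}$. By Cauchy--Schwarz, \eqref{eq:meansAT} and \eqref{eq:vJ},
\begin{align*}
\dot e_i&\le CGR^{\beta-1}\|\bF\|\big(\|\bv\|+\tau\|\bF\|\big)\\
&\le C_1GR^{\frac\beta2-1}\big(\|\bv\|^2+R^\beta\|\bF\|^2\big)\le C_1GR^{\frac\beta2-1}\big(\dot J+C_2R^\beta\|\bF\|^2\big).
\end{align*}
Integrating over $[s,t]$, we obtain
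\[
e_i(t)-e_i(s)\lesssim GR^{\frac{3\beta}2-1}\big(E(s)-E(t)\big)+GR^{\beta-1}.
\]
In case (a), $GR^{1/2}\lesssim H$ and $G=\sqrt H$. In case (b), the condition $\beta\le\frac65$ gives $R^{\frac{3\beta}2-1}\le R^{2-\beta}\lesssim H$ and $R^{\beta-1}\le R^{1-\frac\beta2}\lesssim\sqrt H$. Thus \eqref{eq:cost} holds in both cases, and $\cD$ is uniformly bounded by Lemma \ref{lem:barrier}.

\smallskip\noindent{\bf Step 2. Exponential decay.}
There is now a constant $c_0>0$ such that $c_0\le U'(r)/r\le A$ for all $r\le\sup_t\max_{ij}|\by_{ij}|$. For small $\epsilon>0$, the functional $E-\epsilon J$ is comparable to $\|\by\|^2+\|\bv\|^2$, and \eqref{eq:J} gives
\[
\ddt(E-\epsilon J)\le-(\tau c_0-\epsilon)Q-\epsilon\|\bv\|^2\le-\nu(E-\epsilon J)
\]
with $\nu>0$. Hence $\|\by\|^2\le C\cD(0)^2e^{-\nu t}$.

For a single agent, $\bF_i=-\nabla U(\by_i)+\bg_i$ with $|\bg_i|\le A\|\by\|$. For small $\epsilon$, the function
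\[
L_i=\tfrac12|\bv_i|^2+U(\by_i)-\epsilon\Big(\by_i\cdot\bv_i-\frac\tau2|\bv_i|^2\Big)
\]
is comparable to $|\by_i|^2+|\bv_i|^2$, and
\begin{align*}
\dot L_i&=-\tau|\nabla U(\by_i)|^2+\epsilon\,\by_i\cdot\nabla U(\by_i)-\epsilon|\bv_i|^2+\bg_i\cdot\big(\bv_i+\tau\nabla U(\by_i)-\epsilon\by_i\big)\\
&\le-\nu'L_i+C|\bg_i|^2
\end{align*}
with $\nu'>0$. It follows that $\cD(t)\le C\cD(0)e^{-\mu_1t}$, with $C$ and $\mu_1>0$ independent of $N$.

\smallskip\noindent{\bf Step 3. The optimal exponent.}
For $Z_i=(\by_i,\bv_i)$ we have
\[
\dot Z_i=MZ_i+(\tau\xi_i,\xi_i),\qquad M=\begin{pmatrix}-\tau\kappa&1\\-\kappa&0\end{pmatrix}\otimes\Id,\qquad\xi_i=\Av_j(\kappa-c_{ij})\by_{ij}.
\]
The eigenvalues of $M$ are the roots of $z^2+\tau\kappa z+\kappa$, and their largest real part is $-\mu_*$. Fix $\mu<\mu'<\mu_*$, so that $|e^{tM}|\le C'e^{-\mu't}$. Since $U'(r)/r\to\kappa$ as $r\to0$, step 2 provides a time $T_0$, independent of $N$, after which
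\[
2(1+\tau)C'\max_{ij}|c_{ij}-\kappa|\le\mu'-\mu .
\]
By Duhamel's formula, $m(t)=e^{\mu'(t-T_0)}\max_i|Z_i(t)|$ satisfies
\[
m(t)\le C'm(T_0)+(\mu'-\mu)\int_{T_0}^tm(s)\rd s,\qquad t\ge T_0 .
\]
Gr\"onwall's inequality yields \eqref{eq:main}.

Conversely, suppose \eqref{eq:main} holds for some $\mu$. Take $N=2$, apply it to the data $\epsilon Z_i(0)$, divide by $\epsilon$, and let $\epsilon\to0$. Since $\nabla U\in C^1$, the rescaled solutions converge to the solution of $\dot Z_i=MZ_i$. Thus $|e^{tM}|\le Ce^{-\mu t}$, which forces $\mu\le\mu_*$.
\end{proof}

\section{An energy cascade beyond the threshold}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}. It suffices to treat $d=2$, since a planar example can be embedded in $\R^d$ by extending the matrices $\Psi_{ij}$ below by zero. If $\beta=1$, we decrease it slightly, keeping $\beta+\gamma>2$. So let $0\le\beta<1$, $p=2-\beta$, and
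\[
U(r)=\frac{\br r^p-1}p,\qquad U'(r)=r\br r^{-\beta},\qquad(1-\beta)\br r^{-\beta}\le U''(r)\le1 .
\]
We look for a kernel of the form
\begin{equation}\label{eq:Psi}
\tau\Phi_{ij}=\tau\phi_{ij}\Id+\Psi_{ij}(t),\qquad0\le\Psi_{ij}=\Psi_{ji}\le\tau(\phi_+-\phi_-)\Id .
\end{equation}
Such a kernel obeys \eqref{eq:Phi}. In step 5 it will be replaced by a smooth function of the states. Since $\gamma>p>1$, we can fix $0<\epsilon\le\frac14$ with
\begin{equation}\label{eq:eps}
\frac\gamma p\ge1+2\epsilon,\qquad\text{and, if }\beta>0,\quad\frac1p\ge\frac12+2\epsilon .
\end{equation}

\subsection{The configuration}
Let $k_0<n$ be large integers, and put
\[
\Lambda_k=2^{k^2},\qquad m_k=\Lambda_k^{-1},\qquad W_k=\Big(1+\frac1k\Big)\Lambda_k,\qquad T_k=\Lambda_k^{1+\epsilon},\qquad\delta_k=k^{-3}.
\]
We take $N=4\Lambda_n$ agents, and call the fraction of agents in a group its mass. For $k_0\le l\le n$, \emph{ring} $l$ has mass $m_l$. It consists of four equal clusters of coinciding agents, whose states are images of each other under rotations by multiples of $\pi/2$. The remaining agents form the \emph{core}, of mass $m_c\ge\frac12$, at rest at the origin. The whole construction will be invariant under these rotations. In particular, the forces on the core cancel.

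Let $t_{k_0}=0$ and $t_{k+1}=t_k+T_k$. We work on $[0,t_n]$, and call $[t_k,t_{k+1})$ \emph{stage} $k$, for $k_0\le k<n$. During stage $k$, ring $k$ is the \emph{donor} and the rings $l>k$ are the \emph{recipients}. Donor and recipients are called \emph{active}, and their orbits will be prescribed. The rings $l<k$ have been \emph{released}. We set $\Psi_{ij}=0$ whenever $i$ or $j$ is released, and let these rings evolve by \eqref{PU}, given the motion of the others. Their equations are locally Lipschitz with linear growth, so this determines them up to time $t_n$.

During stage $k$ we abbreviate $\Lambda=\Lambda_k$ and $\delta=\delta_k$. The symbol $o(1)$ refers to $k\to\infty$, uniformly in $k_0$, $n$, the time and the ring. Thus fixed powers of $k$ and $2^k$ are $\Lambda^{o(1)}$, and $\Lambda_{k+1}=\Lambda^{1+o(1)}$. All requirements below are met once $k_0$ is large enough, independently of $n$.

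\subsection{Proof of Theorem \ref{thm:sharp}}
\mbox{}

\smallskip\noindent{\bf Step 1. The active orbits.}
Let $\bar h_l$ be the continuous piecewise linear function with nodes
\[
\bar h_l(t_k)=W_k\quad(k_0\le k\le l),\qquad\bar h_l(t_{l+1})=\delta_lW_l,
\]
continued linearly after $t_{l+1}$. Its slope in stage $k<l$ is $(1+o(1))2^{2k+1-\epsilon k^2}$, which decreases with $k$, and its last slope is negative. Hence $\bar h_l$ is concave. Let $h_l(t)=\int_t^{t+1}\bar h_l(s)\rd s$. During stage $k\le l$ we have, almost everywhere,
\begin{equation}\label{eq:h}
\dot h_l\le\bar h_l',\qquad h_l=\Lambda^{1+o(1)},\qquad|h_l-\bar h_l|+|\dot h_l|+|\ddot h_l|\le\Lambda^{-\epsilon+o(1)}.
\end{equation}

The circular orbit of radius $r$ in the potential $U$ has speed $s(r)=\sqrt{rU'(r)}$ and energy $\mathcal H(r)=\frac12s(r)^2+U(r)$. For $r\ge1$, the energy $\mathcal H$ is comparable to $r^p$, $\mathcal H'\gtrsim1$, and $|\mathcal H''|+|s'|+s/r\lesssim1$. While ring $l$ is active, we prescribe for one of its clusters
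\[
\bx=r\be,\qquad\be=(\cos\theta,\sin\theta),\qquad\mathcal H(r(t))=h_l(t),\qquad\dot\theta=s(r)/r,\qquad\theta(0)=0 .
\]
Then $\bv=\dot r\be+s\be^\perp$, where $\perp$ denotes rotation by $\pi/2$. By \eqref{eq:h},
\[
r=\Lambda^{\frac1p+o(1)},\qquad|\bv|=\Lambda^{\frac12+o(1)},\qquad|\dot r|+|\ddot r|\le\Lambda^{-\epsilon+o(1)}.
\]
This motion requires, in addition to $-\nabla U(\bx)$, the force
\[
\bff^0:=\ddot\bx+\nabla U(\bx)=\ddot r\,\be+\dot r\Big(s'+\frac sr\Big)\be^\perp .
\]
Since $\bff^0\cdot\bv=\dot r\ddot r+\dot h_l$, we have
\begin{equation}\label{eq:f0}
|\bff^0|\le\Lambda^{-\epsilon+o(1)},\qquad\bff^0\cdot\bv\le\bar h_l'+\Lambda^{-2\epsilon+o(1)}.
\end{equation}

\smallskip\noindent{\bf Step 2. Transfer of energy.}
In stage $k$, put
\[
P=(1-2\delta)\frac{m_kW_k}{T_k},\qquad m_+=\sum_{l>k}m_l\in\big[m_{k+1},(1+4^{-k})m_{k+1}\big].
\]
Between a donor agent with velocity $\bu$ and a recipient agent with velocity $\bw$, let
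\[
\Psi=\sigma\,\bn\otimes\bn,\qquad\bn=\big(\bw-(1-\delta)\bu\big)^\perp,\qquad\sigma=\frac{2P}{\delta\,m_km_+|\bu|^2|\bw|^2}.
\]
For all other pairs of active agents, let $\Psi=0$. Since $\sigma=\Lambda^{-1-\epsilon+o(1)}$, we have $|\Psi|\le\Lambda^{-\epsilon+o(1)}$. The total force $\bq$ which these matrices exert on an active agent satisfies $|\bq|\le\Lambda^{-\frac12-\epsilon+o(1)}$.

Let $\Delta=\bu\cdot\bw^\perp$. Then $\bn\cdot\bu=\Delta$ and $\bn\cdot\bw=(1-\delta)\Delta$, so
\[
\bw\cdot\Psi(\bu-\bw)=\sigma\delta(1-\delta)\Delta^2,\qquad\bu\cdot\Psi(\bw-\bu)=-\sigma\delta\Delta^2 .
\]
The mean of $\Delta^2$ over the four clusters of either ring is $\frac12|\bu|^2|\bw|^2$, whatever the relative phase. Consequently, $\bq\cdot\bv=(1-\delta)P/m_+$ for each recipient agent, and $\bq\cdot\bv=-P/m_k$ for each donor agent.

We claim that every active ring $l$ has a surplus of power,
\begin{equation}\label{eq:surplus}
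\bq\cdot\bv-\bar h_l'\ge\delta\Lambda^{-\epsilon}.
\end{equation}
For the donor, the left side equals $\delta W_k/T_k$, which suffices. For a recipient, $\bar h_l'\le W_{k+1}/T_k$, so the left side is at least
\[
\frac1{m_+T_k}\Big[(1-\delta)(1-2\delta)\Big(1+\frac1k\Big)-(1+4^{-k})\Big(1+\frac1{k+1}\Big)\Big].
\]
The bracket is $k^{-2}+O(k^{-3})\ge\delta$, and $m_+T_k\le\Lambda^\epsilon$. This proves \eqref{eq:surplus}.

\smallskip\noindent{\bf Step 3. The background forces.}
The forces on an active agent $i$, with state $(\bx,\bv)$ and $r=|\bx|$, also include
\[
\bb=-\Av_j\big(\nabla U(\bx-\bx_j)-\nabla U(\bx)\big)+\tau\Av_j\phi_{ij}(\bv_j-\bv).
\]
We show that at any time when $\delta E\le3$,
\begin{equation}\label{eq:b}
|\bb|\le\Lambda^{-\frac12-2\epsilon+o(1)}.
\end{equation}
At such a time $\|\bv\|^2\le6$ and $\Av_jU(\bx_j)\le\delta E/m_c\le6$. No other information on the released rings is needed.

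The first average in $\bb$ vanishes if $\beta=0$. In general, the symmetry $\bx_j\mapsto-\bx_j$ turns it into an average of second differences, and
\[
\big|\tfrac12\nabla U(\bx-\bz)+\tfrac12\nabla U(\bx+\bz)-\nabla U(\bx)\big|\lesssim\frac{U(\bz)}r .
\]
Indeed, for $|\bz|\le r/2$ the left side is $O(|\bz|^2r^{-1-\beta})$, because $|D^3U(\by)|\lesssim\br\by^{-1-\beta}$. For $|\bz|>r/2$ it is $O(|\bz|^{1-\beta})$. So the first average is $O(1/r)$.

In the second average, the agents with $|\bx_j|\le r/2$ contribute $O(r^{-\gamma}|\bv|)$. The others have total mass $O(r^{-p})$, and $\phi_{ij}|\bv_j-\bv|\le\phi_-$ because $\gamma>1$. The three contributions are thus bounded by
\[
\Lambda^{-\frac1p+o(1)}\ \ (\text{only if }\beta>0),\qquad\Lambda^{\frac12-\frac\gamma p+o(1)},\qquad\Lambda^{-1+o(1)},
\]
and \eqref{eq:b} follows from the choice of $\epsilon$ in \eqref{eq:eps}.

\smallskip\noindent{\bf Step 4. The core supplies the missing force.}
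An active agent follows its prescribed orbit if its matrix $\Psi^c$ with the core agents satisfies
\[
-m_c\Psi^c\bv=\bff:=\bff^0-\bq-\bb .
\]
As long as $\delta E\le3$, the bounds \eqref{eq:f0}, \eqref{eq:surplus} and \eqref{eq:b} give
\[
|\bff|\le\Lambda^{-\epsilon+o(1)},\qquad-\bff\cdot\bv\ge\delta\Lambda^{-\epsilon}-\Lambda^{-2\epsilon+o(1)}\ge\tfrac12\delta\Lambda^{-\epsilon}.
\]
We may therefore take
\[
\Psi^c=\frac{\bff\otimes\bff}{m_c(-\bff\cdot\bv)}\ge0,\qquad|\Psi^c|\le\Lambda^{-\epsilon+o(1)},
\]
and $\Psi=0$ within the core. For large $k_0$, all the matrices obey \eqref{eq:Psi}. So as long as $\delta E\le3$, our trajectories solve \eqref{PU} with an admissible kernel, and $\delta E$ is non-increasing.

At $t=0$ the rings have total mass $(1+o(1))m_{k_0}$, and each of their agents has $\frac12|\bv|^2+U(\bx)\le W_{k_0}+2$. The potential energy among the rings themselves is $O(m_{k_0}^2W_{k_0})$. Hence $\delta E(0)\le1.1$ for large $k_0$. By continuity, the bound $\delta E\le3$ never fails, and we have a solution on all of $[0,t_n]$. At the final time, the kinetic energy of ring $n$ and its interaction with the core give
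\[
\delta E(t_n)\ge m_cm_nh_n(t_n)\ge m_cm_n(W_n-1)\ge0.9 .
\]
We now fix $k_0$. Then $\cD(0)$ is bounded independently of $n$, say by $D_0-1$. Both $t_n$ and $\cD(t_n)\ge\Lambda_n^{1/p+o(1)}$ tend to infinity with $n$. Given $T$, we choose $n$ so that both exceed $T$. We have obtained
\begin{equation}\label{eq:open}
\cD(0)<D_0,\qquad0.8<\delta E(t_n)\le\delta E(0)<1.2,\qquad\cD(t_n)>T .
\end{equation}

\smallskip\noindent{\bf Step 5. A smooth kernel depending only on the states.}
Extend the $\Psi_{ij}$ by zero outside $[0,t_n]$ and mollify them in time. This preserves \eqref{eq:Psi}. By Gr\"onwall's inequality, the solution on $[0,t_n]$ depends continuously on the initial data and on $\Psi\in L^1(0,t_n)$. So \eqref{eq:open} persists for a fine mollification and all nearby data.

The system is now smooth, with linear growth. The data for which $\bv_i(t)=\bv_j(t)$ for some $t\in[0,t_n]$ and a given pair $i\ne j$ form the image of $[0,t_n]\times\{\bv_i=\bv_j\}$ under the backward flow. This is a null set, since its domain has dimension $2Nd-d+1<2Nd$. We may therefore assume that the velocities are pairwise distinct throughout $[0,t_n]$.

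Next, add to all agents a common velocity $V\be_1$, where $\be_1$ is the first coordinate vector. This leaves $\cD$, $\delta E$ and the equations unchanged, and the trajectories become the arcs
\[
\Gamma_i=\big\{(\bx_i(t)+Vt\be_1,\ \bv_i(t)+V\be_1):0\le t\le t_n\big\}.
\]
For large $V$, the first spatial coordinate has a positive derivative along each arc. So there are smooth functions $\vartheta_i$ on phase space which equal the time $t$ along $\Gamma_i$. The arcs are also disjoint for large $V$. Indeed, a common point of $\Gamma_i$ and $\Gamma_j$ requires $\bv_i(t)=\bv_j(t')$ with $|t-t'|=O(1/V)$, whereas $\min_t|\bv_{ij}(t)|>0$.

Choose smooth cutoffs $0\le\chi_i\le1$ with disjoint supports and $\chi_i=1$ on $\Gamma_i$. For $Z=(\bx,\bv)$ and $Z'=(\bx',\bv')$, define
\[
\Phi(Z,Z')=\frac{\phi_-\Id}{(\br{\bx-\bx'}+\br{\bv-\bv'})^{\gamma}}+\frac1\tau\sum_{i\ne j}\chi_i(Z)\chi_j(Z')\,\Psi_{ij}\Big(\frac{\vartheta_i(Z)+\vartheta_j(Z')}2\Big).
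\]
At most one term of the sum is nonzero at any point. Hence $\Phi$ is smooth and symmetric, and obeys \eqref{eq:Phi} everywhere. Along our trajectories it agrees with \eqref{eq:Psi} for $i\ne j$, so they solve \eqref{PU} with this kernel. Since $\delta E(T)\ge\delta E(t_n)$, the theorem follows from \eqref{eq:open}.\qed

\section{Anticipation dynamics: hydrodynamic formulation}\label{sec:hydro}

\begin{proof}[Proof of Theorem \ref{thm:hydro}]
Label the particles by their initial positions $i\in\Omega:=\operatorname{supp}\rho_0$. Let $\bx_i(t)$ be the characteristic issued from $i$, and let $\bv_i(t)=\bu(t,\bx_i(t))$. The flow carries $\rho_0$ to $\rho(t,\cdot)$ and $\Omega$ to $\operatorname{supp}\rho(t,\cdot)$. Hence $(\bx_i,\bv_i)_{i\in\Omega}$ solves \eqref{AT}, with $\frac1N\sum_j$ replaced by
\[
\Av_jg_j=\int_\Omega g_j\,\rho_0(j)\rd j .
\]
Since $\Omega$ is compact, the states are bounded and Lipschitz in time on bounded time intervals, uniformly in $i$. So averages may be differentiated in time, and $e_\infty=\sup_ie_i$ is continuous.

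Beyond these facts, the proof of \eqref{eq:main} in sections \ref{sec:bounds}, \ref{sec:means} and \ref{sec:AT} uses only that $\Av$ is the mean with respect to a probability measure. In Lemma \ref{lem:geom}, ``two thirds of the agents'' now means a set of measure at least $\frac23$. The differential inequalities for $e_i$, $L_i$ and $Z_i$ hold for every label, and they are integrated before a supremum is taken. Thus \eqref{eq:main} holds with $\cD$ defined by the supremum over $\Omega\times\Omega$, which is the assertion.
\end{proof}

\begin{remark}
The same relabeling extends Theorem \ref{thm:PU} to smooth solutions of the hydrodynamic form of \eqref{PU}. With labels in phase space, it extends the decay estimates of Theorems \ref{thm:PU} and \ref{thm:AT} to kinetic solutions transported by their characteristics from compactly supported data.
\end{remark}

\end{document}
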